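# Scarf's problem for independent demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest possible value of $\mathbb E(D_1+\dots+D_n-y)_+$ over independent random variables with prescribed means and variances. The result holds for every $n$, every $y$ and every choice of the moments. It solves the distributionally robust newsvendor problem for pooled independent demands, and it identifies the heavy-tailed distribution for which the robust order is optimal. It also gives a sharp superadditivity inequality for the Rényi divergence of order 2, and a hypergraph version of the Ahlswede–Katona theorem outside a central range of densities.

## 1. Introduction

If demand $D$ has mean $\mu$ and variance $\sigma^2$, Scarf's bound [9] in its real-line form is
$$\mathbb E(D-y)_+\le \tfrac12\Big(\sqrt{\sigma^2+(y-\mu)^2}-(y-\mu)\Big).$$
The right side is the expected excess of a Student $t_2$ law [8], so Scarf's robust order is optimal for a demand of infinite variance. Das, Dhara and Natarajan [3] extended this "heavy-tail optimality" to other moments. They asked for the corresponding distribution $F^*$ for other ambiguity sets, and what happens in several dimensions.

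Often $D=D_1+\dots+D_n$ is pooled over independent customers, locations or periods. Scarf's bound is then no longer sharp. Independence is a nonconvex constraint, so the usual moment duality does not give the sharp bound.

### Results

Everything follows from one inequality.

**Theorem 1.** *Let $x_1,\dots,x_n$ be independent real random variables with $\mathbb Ex_i=\mathbb Ex_i^2=p_i$ and $\sum p_i\le\frac12$. Then*
$$\mathbb E\Big(\tfrac12-\sum_i x_i\Big)_+\le \tfrac12\prod_i(1-p_i).$$
*Equality holds for Bernoulli variables.*

Fix means $\mu_i$ and variances $\sigma_i^2>0$. Put $\mu=\sum\mu_i$ and $\sigma^2=\sum\sigma_i^2$. Let $\Pi(y)$ be the supremum of $\mathbb E(D-y)_+$ over independent real $D_i$ with these moments. For $R\ge2\max\sigma_i$ define
$$p_i(R)=\frac{1-\sqrt{1-4\sigma_i^2/R^2}}2,\qquad \theta(R)=R\Big(\frac12-\sum_ip_i(R)\Big),\qquad \eta(R)=\prod_i(1-p_i(R)).$$
Each $Rp_i(R)$ decreases to $0$. Hence $\theta$ increases strictly from a nonpositive value to $\infty$. Let $R_0$ be its zero, and put $\eta_0=\eta(R_0)\in[\frac12,e^{-1/2})$.

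**Theorem 2 (the sharp bound).** *Given $y\in\mathbb R$, let $R$ solve $\theta(R)=|y-\mu|$. Then*
$$\Pi(y)=\tfrac12R\,\eta(R)-(y-\mu)_+ .$$
*The supremum is attained by $D_i=\mu_i\pm R\,(I_i-p_i(R))$, where the $I_i$ are independent Bernoulli variables with means $p_i(R)$. The sign is that of $y-\mu$, and both signs work when $y=\mu$.*

As in [3], the robust newsvendor with critical ratio $\eta\in(0,1)$ minimizes $(1-\eta)y+\Pi(y)$.

**Corollary 3 (the robust order).** *The optimal order is*
$$y^*=\begin{cases}\mu+\theta(R),\ \text{ where }\eta(R)=\eta,&\text{if }\eta\ge\eta_0,\\ \mu,&\text{if }1-\eta_0\le\eta\le\eta_0,\\ \mu-\theta(R),\ \text{ where }\eta(R)=1-\eta,&\text{if }\eta\le1-\eta_0.\end{cases}$$
*For every $\eta$, this is the classical newsvendor order for one fixed law $F^*$. That law is symmetric about $\mu$ and satisfies $F^*(\mu+\theta(R))=\eta(R)$ for $R\ge R_0$. It has mass $2\eta_0-1$ at $\mu$, and $1-F^*(y)\sim\sigma^2/(4y^2)$ as $y\to\infty$.*

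*If the $\mu_i$ are positive and the demands must be nonnegative, the same order and optimal cost apply whenever $\eta\ge\eta_0$ and $\eta\ge\max_i\sigma_i^2/(\mu_i^2+\sigma_i^2)$.*

So independence does not lighten the tail of $F^*$, but for $n\ge2$ it creates an atom at the mean. With equal variances and $n\to\infty$, the standardized $F^*$ does not become Gaussian. For $z\ge0$ it tends to $\exp\{-\frac14(\sqrt{z^2+2}-z)^2\}$.

**Corollary 4 (deviations).** *The following bounds are sharp:*
$$\mathbb E|D-\mu|\le R_0\eta_0,\qquad \mathbb P\Big(D-\mu\ge R\sum_i p_i(R)\Big)\le\eta(R)\quad(R\ge R_0).$$
*In particular, an infinitely divisible $Y$ with mean $0$ and variance $1$ satisfies $\mathbb E|Y|\le\sqrt{2/e}$, and $\mathbb P(Y\ge t)\le e^{-t^2}$ for $0<t\le1/\sqrt2$.*

**Corollary 5 (product spaces).** *Let $\xi_1,\dots,\xi_n$ be independent, and let $f(\xi_1,\dots,\xi_n)\in[0,1]$ have mean $a\ge e^{-1/2}$. Put $f_i=\mathbb E[f\mid\xi_i]$. Then*
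$$\prod_i\frac{\mathbb Ef_i^2}{a^2}\le\frac1a .$$
*If all $\mathbb Ef_i^2$ are equal, it suffices that $a\ge a_n:=(1-\frac1{2n})^n$.*

For $f=\mathbf 1_A$, this says that the order-2 Rényi divergences of the marginals given $A$ sum to at most $\log(1/\mathbb P(A))$. Equality holds for boxes. The weaker statement for relative entropy is classical.

For an application, take an $r$-uniform hypergraph on $m$ vertices with $am^r/r!$ edges. Apply Corollary 5 to its edge indicator on ordered $r$-tuples, and to one minus that indicator. This gives
$$\frac1m\sum_{u}\Big(\frac{(r-1)!\deg u}{m^{r-1}}\Big)^2\le\begin{cases}a^{2-1/r},&a\ge a_r,\\ 2a-1+(1-a)^{2-1/r},&a\le1-a_r.\end{cases}$$
Cliques and their complements attain these bounds asymptotically. For graphs, at all densities, this is the theorem of Ahlswede and Katona [1].

### Earlier work and what is new

Hoeffding [5] reduces problems of this kind to laws with three atoms each, which leaves a nonconvex program of growing dimension. De la Peña, Ibragimov and Jordan [4] give moment bounds for multiperiod versions of the problem.

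The closest work is that of Li and Prokhorov [6], and the formula in Theorem 2 is due to them. They derive it by optimizing over two-point laws: see their Proposition 3 for the i.i.d. case and their (4.11) for unequal moments. They also state that two-point laws are globally optimal, by a covariance argument based on Korkine's identity and set up for i.i.d. summands. I have not verified that argument and do not use it. The i.i.d. case of the tail bound in Corollary 4 is their Proposition 1, where it is asserted for all deviations $t$. For $n\ge2$ it fails at large $t$, since it has order $t^{-2n}$ while one rare large summand gives order $t^{-2}$.

What is new here is the upper bound over **all independent laws with arbitrary variances**. I know of no earlier proof of this, or of Corollary 5. One cannot reduce to two atoms one coordinate at a time. For example, let $X_1$ be a random sign, and let $X_2$ have mean $0$ and variance $1$. Then $\mathbb E|X_1+X_2|=5/4$ for a law on $\{0,\pm2\}$, while two-point laws give at most $(1+\sqrt2)/2$.

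The first-moment analogues for tail probabilities were settled recently. Ling [7] proved Samuels' conjecture, and Chi, Sun and Wang [2] solved the i.i.d. problem. Like [2], we reduce to one critical threshold and study a maximizer.

Two questions are not settled here: nonnegative demands outside the range in Corollary 3, and whether Corollary 5 holds for all $a\ge\frac12$.

**Plan.** Section 2 deduces the other results from Theorem 1. Section 3 finds the first-order conditions of an extremal counterexample. Section 4 turns them into three inequalities. Bessel's inequality forces the counterexample to be close to Bernoulli, while a product test function shows that it cannot be close. Section 5 checks that these conclusions are incompatible. All computations can be done by hand.

## 2. Consequences of Theorem 1

**Proof of Theorem 2.** Let $y\ge\mu$ and put $x_i=p_i(R)+(D_i-\mu_i)/R$. Then $\mathbb Ex_i=\mathbb Ex_i^2=p_i(R)$, $\sum p_i(R)\le\frac12$, and $y-D=R(\frac12-\sum x_i)$. Theorem 1 gives $\mathbb E(y-D)_+\le\frac12R\eta(R)$, with equality for the stated law. Now subtract $y-\mu$. For $y\le\mu$, apply the same inequality to $-D$. ∎

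**Proof of Corollary 3.** The function $\Pi$ is convex. A maximizing law at $y$ supplies the subgradient $-\mathbb P(D>y)$. This equals $\eta(R)-1$ at $\mu+\theta(R)$ and $-\eta(R)$ at $\mu-\theta(R)$.

Since $\eta(\cdot)$ is continuous and strictly increasing, the right derivative of $\Pi$ is $F^*-1$. The formula for $y^*$ follows. The tail estimate follows from $p_i(R)\sim\sigma_i^2/R^2$ and $\theta(R)\sim R/2$.

For $\eta\ge\eta_0$, the order $y^*$ and the maximizing law with the plus sign form a saddle point. That law is nonnegative under the stated condition, because
$$Rp_i=\sigma_i\sqrt{p_i/(1-p_i)}\le\sigma_i\sqrt{(1-\eta)/\eta}\le\mu_i .\qquad∎$$

**Proof of Corollary 4.** The first bound is Theorem 2 at $y=\mu$. For the second, put $x_i=p_i(R)-(D_i-\mu_i)/R$. The event becomes $\{\sum x_i\le0\}$, so Markov's inequality and Theorem 1 apply. Equality holds for Bernoulli $x_i$. For the last statements, write $Y$ as a sum of $n$ i.i.d. terms and let $n\to\infty$. ∎

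**Proof of Corollary 5.** Assume $a<1$ and discard any constant $f_i$. Define $r_i$ by $1/(1-r_i)=\mathbb Ef_i^2/a^2$.

Suppose that $\prod(1-r_i)<a$. Choose $c\in(0,1)$ so that $p_i=cr_i$ satisfies $\prod(1-p_i)=a$. Either hypothesis on $a$ gives $\sum p_i\le\frac12$. Put
$$x_i=p_i-\sqrt{p_i(1-p_i)}\,\frac{f_i-a}{\sqrt{\operatorname{Var}f_i}} .$$
Since $\operatorname{Var}f_i>a^2p_i/(1-p_i)$, we have $\mathbb E[fx_i]<0$. Hence $\mathbb E(\frac12-\sum x_i)_+\ge\mathbb E[f(\frac12-\sum x_i)]>a/2$, contradicting Theorem 1. ∎

## 3. An extremal counterexample

It suffices to prove Theorem 1 when $\sum p_i=\frac12$. Otherwise, adjoin an independent Bernoulli variable of mean $p_0=\frac12-\sum p_i$. This multiplies the right side by $1-p_0$, and the left side by at least $1-p_0$.

Write
$$q_i=1-p_i,\qquad v_i=p_iq_i,\qquad X_i=p_i-x_i,\qquad w_i=1-x_i,$$
$$S=\sum x_i,\qquad Z=\sum X_i=\tfrac12-S .$$
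Then $X_i$ has mean $0$ and variance $v_i$, and the claim is
$$b:=\mathbb E|Z|\ \le\ \pi:=\prod q_i .$$

Suppose this fails for some $n$. Write $X_i=\sqrt{v_i}\,\xi_i$. Maximize $b/\pi$ jointly over the simplex $\sum p_i=\frac12$ and over laws of the $\xi_i$ with mean $0$ and variance at most $1$. This domain is weakly compact, and $b/\pi$ is continuous on it by uniform integrability. So a maximizer exists, and it has $b>\pi$.

Adding independent centered noise cannot decrease $b$, so we may assume that every $\xi_i$ has variance $1$. Discard the indices with $p_i=0$. At least two remain, since for a single index $b\le\frac12=\pi$. Thus $0<p_i<\frac12$.

Put $g_i=-\mathbb EX_i^3/q_i$ and $g=\sum g_i$. Replacing every $X_i$ by $-X_i$ if necessary, assume $g\ge0$. **We fix this maximizer for the rest of the paper.** Define
$$\varphi=\frac{\mathbf 1_{Z>0}}b,\qquad \varepsilon=1-\mathbb E\varphi,\qquad h_i(y)=\frac1b\,\mathbb E(y+Z-X_i)_+ ,$$
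$$Q_i(y)=\frac{q_i}2+(1-\varepsilon)y+\frac{y^2}{2q_i}.$$
Note that $\mathbb E[Z\varphi]=\frac12$.

**Lemma 6.** *We have $h_i\le Q_i$ on $\mathbb R$. On the support of $X_i$ we have $h_i=Q_i$ and $h_i'=Q_i'$, so that*
$$\mathbb E[Z\varphi\mid X_i]=Q_i(X_i),\qquad \mathbb E[\varphi\mid X_i]=Q_i'(X_i).\tag{1}$$
*Moreover, $X_i$ is bounded, $\varepsilon\ge0$, and $w_i\ge0$.*

*Proof.* The law of $X_i$ maximizes $\mathbb Eh_i(X)$ given its first two moments. The optimal value is a finite concave function of these moments, so it has a supergradient at the interior point $(0,v_i)$. Testing the supergradient on point masses gives a quadratic $\tilde Q_i\ge h_i$. It equals $h_i$ on the support of $X_i$.

Since $h_i$ is convex, it is differentiable at each contact point, with derivative $\tilde Q_i'$. Thus $\mathbb P(Z=0)=0$, and (1) holds with $\tilde Q_i$ in place of $Q_i$. Taking expectations gives
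$$\tilde Q_i(y)=\tfrac12+(1-\varepsilon)y+\tfrac12\gamma_i(y^2-v_i).$$
Here $\gamma_i>0$, because $h_i(y)\ge y_+/b$ has no affine majorant. Since $0\le h_i'\le1/b$, the variable $X_i$ is bounded. Also $\mathbb E[X_i\varphi]=\gamma_iv_i$, so $\sum\gamma_iv_i=\frac12$.

Now vary $p$ with the $\xi_i$ fixed. Since $\mathbb P(Z=0)=0$, we may differentiate under the expectation:
$$\partial_{p_i}\log(b/\pi)=\gamma_i(1-2p_i)+1/q_i .$$
By optimality, this has the same value $\Lambda$ for every $i$. So $\gamma_i=1/q_i+(\Lambda-2)/(1-2p_i)$. The identity $\sum\gamma_iv_i=\frac12=\sum p_i$ forces $\Lambda=2$. Hence $\tilde Q_i=Q_i$.

Finally, $0\le h_i(-q_i)\le Q_i(-q_i)=\varepsilon q_i$, and $0\le Q_i'(X_i)=w_i/q_i-\varepsilon$. ∎

Define
$$P=\sum_{i\ne j}p_ip_j\in(0,\tfrac14),\qquad v=\sum v_i=\tfrac14+P,$$
$$\tau_i=\frac{\mathbb E[x_i^2w_i]}{q_i}=p_i(1-2p_i)-g_i\ge0,\qquad \tau=\sum\tau_i=2P-g,\qquad \kappa=\sum\tau_i^2 .$$
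Sums over $i\ne j$ run over ordered pairs. The number $\tau$ measures the distance from the Bernoulli case. From (1), $\mathbb E[Z^2\varphi]=\sum\mathbb E[X_iQ_i(X_i)]$. Therefore
$$B:=4\,\mathbb E[Z^2\varphi]=4v(1-\varepsilon)-2g=1+2\tau-4v\varepsilon,\tag{2}$$
$$k:=\mathbb E[S^2\varphi]=\tfrac12\tau-(\tfrac12+P)\varepsilon\ \ge0 .\tag{3}$$

The next lemma controls the conditional second moment. Let $\rho_i(y)=b^{-1}\mathbb E(y+Z-X_i)_+^2$, so that $\rho_i(X_i)=\mathbb E[Z^2\varphi\mid X_i]$.

**Lemma 7.** *If $\psi$ is nondecreasing, then $\operatorname{Cov}(\psi(X_i),\rho_i(X_i))\ge\mathbb E[\psi(X_i)\hat\rho_i(X_i)]$, where*
$$\hat\rho_i(y)=q_iy+(1-\varepsilon)(y^2-v_i)+\frac{y^3-v_iy+q_ig_i}{4q_i}.$$

*Proof.* Let $y<y'$ be support points of $X_i$, with midpoint $\bar y$. Bound $h_i$ below by its tangent at $y$ on $[y,\bar y]$, and by its tangent at $y'$ on $[\bar y,y']$. These lines are also tangents of the parabola $Q_i$, so the two integrals add up to $(y'-y)Q_i(\bar y)$. As $\rho_i'=2h_i$, we get
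$$\rho_i(y')-\rho_i(y)\ge2(y'-y)Q_i(\bar y).$$

Let $X,X'$ be independent copies of $X_i$. The covariance equals $\frac12\mathbb E[(\psi(X)-\psi(X'))(\rho_i(X)-\rho_i(X'))]$. It is therefore at least
$$2\,\mathbb E\Big[\psi(X)(X-X')\,Q_i\Big(\frac{X+X'}2\Big)\Big].$$
Integrating out $X'$ gives the claim. ∎

## 4. Three inequalities

Put $M=\sum v_i(1-2p_i)$ and $N=\sum_{i\ne j}v_iv_j$.

**Proposition 8.** *For $0\le\alpha\le1$,*
$$\frac Bb\ge1+4v(1-\varepsilon)^2-4g(1-\varepsilon)+(1-\alpha)\frac{g^2}v+\alpha\sum g_i^2+2\alpha M-2\alpha^2N.\tag{4}$$

*Proof.* Let $\Psi=2Z\varphi$, so that $\mathbb E\Psi=1$ and $\mathbb E\Psi^2=B/b$. Put $V_i=\operatorname{Var}(X_i^2)$. By (1),
$$\Psi_i:=\mathbb E[\Psi\mid X_i]-1=2(1-\varepsilon)X_i+(X_i^2-v_i)/q_i,$$
$$\mathbb E\Psi_i^2=4v_i(1-\varepsilon)^2-4g_i(1-\varepsilon)+V_i/q_i^2 .$$

The variable $T=\sum_{i\ne j}X_iX_j$ is orthogonal to every function of a single coordinate, and $\mathbb ET^2=2N$. Lemma 7 with $\psi(y)=y$ gives
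$$\mathbb E[\Psi T]=2\sum_i\mathbb E\big[X_i\rho_i(X_i)-X_i^2Q_i(X_i)\big]\ge M-\sum_i\frac{V_i}{2q_i}.$$
Expanding $\mathbb E(\Psi-1-\sum\Psi_i-\alpha T)^2\ge0$, we obtain
$$\frac Bb\ge1+4v(1-\varepsilon)^2-4g(1-\varepsilon)+\sum(1-\alpha q_i)\frac{V_i}{q_i^2}+2\alpha M-2\alpha^2N .$$
By Cauchy–Schwarz, $V_i/q_i^2\ge g_i^2/v_i$ and $\sum g_i^2/v_i\ge g^2/v$. Finally, $(1-\alpha q_i)/v_i\ge(1-\alpha)/v_i+\alpha$. ∎

The other two inequalities use
$$m_i:=\mathbb E[S^2\varphi\mid X_i]=\rho_i(X_i)-Q_i(X_i)+\tfrac14Q_i'(X_i).$$
This variable is nonnegative and has mean $k$. Let $\psi\ge0$ be a nondecreasing function of $x_i$, hence a nonincreasing function of $X_i$. Lemma 7 gives
$$0\le\mathbb E[\psi m_i]\le\mathbb E[\psi U_i],\tag{5}$$
where $U_i=k+\hat\rho_i(X_i)-Q_i(X_i)+\frac12+X_i/(4q_i)$. In terms of $x_i$,
$$U_i=k-\frac{\tau_i}4-\frac{x_iw_i(w_i-p_i)}{4q_i}+\varepsilon x_iw_i-2\varepsilon q_i(x_i-p_i).\tag{6}$$
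To check (6), put $\delta=1-2p_i$. Then $\delta^2=1-4v_i$ and
$$x_iw_i(w_i-p_i)=v_i\delta+(v_i-\delta^2)X_i-2\delta X_i^2-X_i^3 .$$

**Proposition 9.** *We have $k\ge\varepsilon(8v^2-6\tau)$.*

*Proof.* Let $x\in(0,1]$ be the largest support point of $x_i$, and let $w=1-x$. Then $\tau_i\ge p_iw/q_i$. Take $\psi=\mathbf 1\{x_i>x-1/j\}$ in (5) and let $j\to\infty$. This shows that (6) is nonnegative at $x$. Hence
$$k\ge\frac{w^2(p_i+x)}{4q_i}+\varepsilon\big(2q_i^2-w(2q_i+x)\big)\ge\varepsilon\Big(2q_i^2-\frac{3\tau_i}{p_i}\Big).$$
Multiply by $2p_i$ and sum over $i$. Then use $\sum p_iq_i^2\ge2v^2$, which is Cauchy–Schwarz. ∎

**Proposition 10.** *Let $\Delta=1-\sum p_i/q_i$. If $\tau<1$ and $0<\Delta_0\le\min(\Delta,\frac12)$, then*
$$k\Delta_0<\tau^2-\kappa+\tfrac12\varepsilon^2 .$$

*Proof.* Let $d_i=(x_i)_+^2\in[0,1]$, and consider the test function
$$G=(1-S)^2\prod(1-d_i).$$
Put
$$u_i=\frac{p_i-\mathbb Ed_i}{q_i}\ge0,\qquad \zeta_i=\frac{\mathbb E[d_iw_i^2]}{q_i},\qquad C_i=u_i+\frac{\mathbb E[d_iw_i]}{q_i},$$
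and let $u=\sum u_i$ and $\zeta=\sum\zeta_i$. We have $w_i\ge1$ on $\{x_i\le0\}$, and $0\le w_i\le1$ elsewhere. Therefore $u_i,\zeta_i\le C_i\le\tau_i$.

*Upper bound for $\mathbb EG$.* Write $(1-S)^2=1+\sum(w_i^2-1)+\sum_{i\ne j}x_ix_j$. We have
$$\mathbb E(1-d_i)=q_i(1+u_i),\qquad \mathbb E[(1-d_i)w_i^2]=q_i(1-\zeta_i),\qquad \mathbb E[(1-d_i)x_i]=q_iC_i .$$
By independence,
$$\frac{\mathbb EG}\pi=\prod_i(1+u_i)-\sum_i(u_i+\zeta_i)\prod_{j\ne i}(1+u_j)+\sum_{i\ne j}C_iC_j\prod_{l\ne i,j}(1+u_l).$$
Now $\prod(1+u_i)-1\le\sum_iu_i\prod_{j\ne i}(1+u_j)$. Also $\prod(1+u_i)\le e^u\le1+2u$, since $u<1$. Hence
$$\mathbb EG\le\pi\big[1-\zeta+(\tau^2-\kappa)(1+2u)\big].\tag{7}$$

*Lower bound for $\mathbb EG$.* Since $G\ge0$ and $\prod(1-d_i)\ge1-\sum d_i$,
$$\mathbb EG\ge b\,\mathbb E\Big[\Big(1-\sum d_i\Big)(1-S)^2\varphi\Big].$$
As $(1-S)^2=S^2+2Z$, we have $\mathbb E[(1-S)^2\varphi]=1+k$ and
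$$\mathbb E[(1-S)^2\varphi\mid X_i]=m_i+w_i^2/q_i+2\varepsilon(x_i-p_i).$$
Use $m_i\le m_i/q_i$, and then (5) with $\psi=d_i$. The terms in $x_i-p_i$ cancel, leaving
$$\mathbb E[d_i(1-S)^2\varphi]\le\zeta_i+\frac{k\,\mathbb Ed_i}{q_i}-\frac1{q_i}\,\mathbb E\Big[d_i\Big(\frac{\tau_i}4+\frac{x_iw_i(w_i-p_i)}{4q_i}-\varepsilon x_iw_i\Big)\Big].$$
Because $\mathbb E[d_iw_i]\le\mathbb Ed_i$, we have $\tau_i\,\mathbb Ed_i\ge C_i\,\mathbb Ed_i\ge(p_i/q_i)\,\mathbb E[d_iw_i]$. So the last expectation above is at least
$$\mathbb E\Big[d_i\Big(\frac{w_i^2(p_i+x_i)}{4q_i}-\varepsilon x_iw_i\Big)\Big]\ge\mathbb E\Big[d_ix_i\Big(\frac{w_i^2}{4q_i}-\varepsilon w_i\Big)\Big]\ge-p_iq_i\varepsilon^2 .$$
Summing over $i$ gives
$$\mathbb EG\ge b\big[1-\zeta+k(\Delta+u)-\tfrac12\varepsilon^2\big].\tag{8}$$

Suppose that $k\Delta_0\ge\tau^2-\kappa+\frac12\varepsilon^2$. Then $k\ge2(\tau^2-\kappa)$. So the bracket in (8) is at least the bracket in (7), which is positive. This gives $b\le\pi$, a contradiction. ∎

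## 5. The three inequalities are incompatible

Only elementary algebra remains. We use $0<P\le\frac14$ throughout.

### Symmetric functions

Let $e_j$ be the elementary symmetric polynomials of the $p_i$, so that $e_1=\frac12$ and $e_2=P/2$. Put $P_2=\sum_{i\ne j}p_i^2p_j^2$, which lies in $[0,P^2/2]$. The standard identities
$$\sum_{i\ne j}p_i^2p_j=e_1e_2-3e_3,\qquad P_2=2(e_2^2-2e_1e_3+2e_4)$$
give
$$\begin{aligned}e_3&=\tfrac14P^2+2e_4-\tfrac12P_2,& N&=\tfrac12P+\tfrac32P^2+12e_4-2P_2,\\ M&=N+P-P_2,\qquad& \sum p_i^2(1-2p_i)^2&=P^2-24e_4+2P_2 .\end{aligned}\tag{9}$$

Newton's inequalities give $(j+1)e_{j+1}\le2Pe_j$ for $j\ge1$. Hence $e_3\le P^2/3$ and $e_5\le e_4/10$. They also give $e_4\le\frac P2(\frac14P^2+2e_4)$, so
$$e_4\le\frac{P^3}{8(1-P)}\le\frac{P^3}8+\frac{P^4}6\le\frac{P^3}6 .\tag{10}$$
The Bonferroni bound $\pi\ge1-e_1+e_2-e_3+e_4-e_5$ now yields
$$2\pi\ge L+P_2,\qquad L:=1+P-\tfrac12P^2-\tfrac{11}{30}P^3 .\tag{11}$$
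Finally,
$$\Delta=\sum\frac{p_i(1-2p_i)}{q_i}\ge\sum p_i(1-2p_i)(1+p_i)=\tfrac52P-6e_3\ge P(\tfrac52-2P).$$
The last quantity is at most $\frac12$, and $\tau\le2P<1$. So Proposition 10 gives
$$kP(\tfrac52-2P)<\tau^2-\kappa+\tfrac12\varepsilon^2 .\tag{12}$$

We rule out three ranges of $\tau$ in turn.

### Case 1: $\tau\ge P$

Here $0\le g\le P$. Put $\ell=2(1-\varepsilon)-1/b$. By (2) and (9), inequality (4) with $\alpha=1$ implies
$$\frac v{b^2}\ge1+2P-2P_2+v\ell^2-2g\ell\ge K-2P_2,$$
where
$$K:=1+2P-\frac{P^2}v=\frac{1+6P+4P^2}{1+4P}.$$
We have $K-L\ge P/2\ge3P_2$. So $(L+r)^2(K-2r)$ is nondecreasing for $0\le r\le P_2$. Using $b>\pi$ and (11), we get
$$1+4P>(L+P_2)^2(K-2P_2)\ge L^2K .$$
On the other hand, $L\ge(2-3P^2)/(2-2P)$, and
$$(2-3P^2)^2(1+6P+4P^2)-4(1-P)^2(1+4P)^2=P^3(24-103P+54P^2+36P^3)>0 .$$
Thus $L^2K>1+4P$, a contradiction.

### Case 2: $\tau\le P/2$

Proposition 9 gives $k\ge(\frac12+P+8P^2)\varepsilon$. By (3), $\tau=2k+(1+2P)\varepsilon$. Hence $\varepsilon\le\tau/2$ and
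$$k\ge\frac{\frac12+P+8P^2}{2+4P+16P^2}\,\tau\ge(\tfrac14+P^2)\tau .$$
Also $(\frac14+P^2)(\frac52-2P)\ge\frac58-\frac12P+2P^2\ge\frac9{16}$. Therefore
$$kP(\tfrac52-2P)\ge\tfrac9{16}P\tau\ge\tfrac98\tau^2\ge\tau^2+\tfrac12\varepsilon^2 .$$
This contradicts (12).

### Case 3: $P/2<\tau<P$

Put $t=\tau/P\in(\frac12,1)$ and $s=\varepsilon/P\ge0$. By (3), inequality (12) reads
$$\frac\kappa{P^2}<\Theta(t,s):=t^2+\tfrac12s^2-(\tfrac52-2P)\big(\tfrac12t-(\tfrac12+P)s\big).\tag{13}$$

**Reducing (4) to $P$, $t$ and $s$.** Take $\alpha=1-A$, where $A=4P^2\le P$. Since $g_i=p_i(1-2p_i)-\tau_i$, we have $g_i^2\ge\frac12p_i^2(1-2p_i)^2-\tau_i^2$. With (9) and $b>\pi$, inequality (4) gives
$$\begin{aligned}\frac B\pi>{}&2-4P+4\tau-2\varepsilon-4\varepsilon\tau+4v\varepsilon^2+\frac{Ag^2}v\\&+\alpha\big[(2+A)P+(\tfrac12+3A)P^2-12(1-2A)e_4-(1+4A)P_2-\kappa\big].\end{aligned}\tag{14}$$

We now bound the left side. Proposition 9 gives $k\ge(\frac12-2P+8P^2)\varepsilon\ge P\varepsilon$. By (3), $\tau\ge4v\varepsilon$, and then (2) gives $B\ge1+\tau\ge1+P/2$. By (11) and $\pi\le e^{-1/2}$,
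$$\frac2L-\frac1\pi\ge\frac{P_2}{2\pi^2}\ge\frac43P_2 .$$
Moreover,
$$\tfrac43(1+\tfrac P2)-\alpha(1+4A)\ge\tfrac13(1-3A)(1-4A)\ge0 .$$
So (14) remains true if we replace $B/\pi$ by $2B/L$ and delete the term in $P_2$.

Let $\beta=2-2P+3P^2-3P^3+\frac94P^4$ and $\lambda=2-3P+2.4P^2$. Then
$$\beta L-2=P^3\big(\tfrac4{15}-\tfrac{91}{60}P+\tfrac{53}{20}P^2-\tfrac1{40}P^3-\tfrac{33}{40}P^4\big)\ge P^3\big(\tfrac4{15}-\tfrac{91}{60}P+\tfrac52P^2\big)>0 .$$
Thus $2/L\le\beta\le2-\lambda P$. Since $B\ge1$,
$$2B/L\le\beta+(2-\lambda P)(2\tau-4v\varepsilon).$$

Insert this bound and $e_4\le P^3/8+P^4/6$ into (14), and divide by $P^2$. With $\omega=A/v=16P^2/(1+4P)$, the result is
$$\begin{aligned}&2\lambda t+(8-4v\lambda-4t)s+4vs^2+\omega(2-t)^2-\alpha\kappa/P^2\\&\qquad<\tfrac52+\tfrac52P-\tfrac{23}4P^2-2P^3+24P^4+48P^5+64P^6 .\end{aligned}$$
The right side is at most $c:=\frac52+\frac52P-\frac{15}4P^2$. Also $4v\lambda\le\nu:=2+5P-7.2P^2$. Define
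$$J(t,s)=2\lambda t+(8-\nu-4t)s+4vs^2+\omega(2-t)^2 .$$
Together with (13), we have shown that
$$\Theta(t,s)>0\qquad\text{and}\qquad J(t,s)-\alpha\Theta(t,s)<c .\tag{15}$$

**The system (15) has no solution.** For $t\le1$ and $s\ge0$, both $\Theta$ and $J-\alpha\Theta$ increase with $s$. This is clear for $\Theta$. For the second function, use $(\frac52-2P)(\frac12+P)\le\frac32$ to get
$$\partial_s(J-\alpha\Theta)\ge4-\nu-\tfrac32\alpha=0.5-5P+13.2P^2>0 .$$

Let $s_0=\frac14-\frac38P$. Then $\Theta(1,0)=P-\frac14\le0$, and
$$\Theta(\tfrac12,s_0)=\frac{-4+40P-127P^2+96P^3}{128}\le\frac{-4+40P-103P^2}{128}<0 .$$
Write $t=\frac12+z$ with $0<z<\frac12$, and put $s_1=(1-2z)s_0$. The point $(t,s_1)$ lies on the segment from $(\frac12,s_0)$ to $(1,0)$. As $\Theta$ is convex, $\Theta(t,s_1)\le0$. Hence $s>s_1$, and (15) gives
$$c>J(t,s_1)-\alpha\Theta(t,s_1)\ge J(t,s_1).\tag{16}$$

Expand $J(t,s_1)-c=c_0+c_1z+c_2z^2$. The coefficients are
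$$\begin{aligned}c_0&=\lambda+(6-\nu)s_0+4vs_0^2+\tfrac94\omega-c,\\ c_1&=2\lambda-2(6-\nu)s_0-4s_0-16vs_0^2-3\omega,\\ c_2&=8s_0+16vs_0^2+\omega\ \ge\ \tfrac54 .\end{aligned}$$
Here
$$(6-\nu)s_0=1-2.75P+3.675P^2-2.7P^3,\qquad 4vs_0^2=\tfrac1{16}+\tfrac1{16}P-\tfrac{39}{64}P^2+\tfrac9{16}P^3 .$$
Also $\frac{39}{16}P-\frac9{64}\le\omega\le2P$, where the lower bound is equivalent to $(20P-3)^2\ge0$. Substituting, and using $P^3\le P^2/4$, we find
$$c_0\ge0.246-2.704P+8.68P^2,\qquad c_1\ge0.75-5.25P-0.1125P^2\ge-2.3P .$$
Consequently,
$$J(t,s_1)-c\ \ge\ c_0-2.3Pz+\tfrac54z^2\ \ge\ c_0-1.058P^2\ \ge\ 0.246-2.704P+7.62P^2 .$$
The last quadratic is positive, because $2.704^2<7.32<4\cdot0.246\cdot7.62$. This contradicts (16).

All three cases are impossible, so no counterexample exists. This proves Theorem 1. ∎
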